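\documentclass[a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\numberwithin{equation}{section}

\begin{document}

\title{Maximal real surfaces of positive signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct real algebraic surfaces of general type that attain the Smith--Thom bound and have positive signature. Every positive even integer is the signature of such a surface, and every rational number strictly between $2$ and $13/5$ occurs as the ratio $c_1^2/c_2$ of a minimal one. The surfaces are fibred in hyperelliptic curves, and their complex conjugation is assembled from three different real structures on a single family of curves.
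\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Chern numbers of maximal real algebraic surfaces. If $X$ is a smooth projective variety over $\R$, the Smith--Thom inequality states that
\begin{equation}\label{smith}
\sum_i\dim H_i(X(\R),\F_2)\leq\sum_i\dim H_i(X(\C),\F_2),
\end{equation}
and $X$ is called \emph{maximal} when the two sides agree. For curves this is the case of equality in Harnack's bound, and maximal curves exist in every genus. For surfaces, Viro (\cite{viro}) found maximal examples of every degree in $\PP^3$. We refer to \cite{DK} for the classical theory, and to \cite{BS}, \cite{fu} and \cite{KR} for recent constructions and obstructions in higher dimension.

The signature of a complex surface is $\sigma=(c_1^2-2c_2)/3$. Surfaces of degree at least $2$ in $\PP^3$, products of curves, ruled surfaces and elliptic surfaces all have $\sigma\leq0$. Complex surfaces of general type with $\sigma>0$ are plentiful (see \cite{kodaira}, \cite{hirzebruch} and \cite{sommese}), but they arise from very special configurations, which leave little room for arranging the real points. Kharlamov and Kulikov (\cite{KK}) studied real structures in the extreme case $c_1^2=3c_2$, and their results are negative: fake projective planes have no real structure, and there is a surface with $c_1^2=3c_2$ whose only real structure is not maximal. We know of no maximal surface of positive signature in the literature apart from $\PP^2$.

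We prove that such surfaces exist, and in abundance (Theorems \ref{thmmax} and \ref{thmgeo}). For every even integer $N\geq4$ and all integers $m\geq1$ and $\ell\geq0$, we construct a maximal real surface, minimal and of general type, with
\[
\sigma=m(N^2-3N-2),\qquad c_2=m(5N^2-9N+2)+4\ell(N-2).
\]
The smallest has $c_1^2=98$ and $c_2=46$, and its real locus has $21$ connected components. The ratio $c_1^2/c_2$ takes every rational value in the open interval $(2,13/5)$. When $m=1$ the canonical class is ample, and the ratios obtained in this case are dense in the same interval. All our examples have positive irregularity. We do not decide whether there are simply connected ones of general type, or whether a compact ball quotient can be maximal.

Several ingredients are borrowed from complex geometry. Double covers whose branch curves have many infinitely near triple points were used by Persson (\cite{persson}) to increase $c_1^2/c_2$, and by Xiao (\cite{xiao}) and Chen (\cite{chen}) to obtain hyperelliptic fibrations of positive signature. The use of Chebyshev polynomials to produce many singular points goes back to Chmutov (\cite{chmutov}), and the adjustment of $c_1^2/c_2$ by base change is due to Sommese (\cite{sommese}). The difficulty specific to our problem is to reach exact equality in (\ref{smith}). The family of curves that we use has maximal fibres over the unit circle of its parameter line, and all its singular fibres lie over this circle, except for those over $0$ and $\infty$. We make these two fibres real as well, by twisting complex conjugation near them by two different symmetries of the family. The real fibres of the twisted structures are far from maximal. However, the twists create monodromy, and this lowers the right-hand side of (\ref{smith}) by exactly the amount lost on the left.

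The argument is arranged as follows. In Section \ref{sec:fibrations} we consider real fibrations whose singular fibres are trees of real curves. Proposition \ref{criterion} reduces their maximality to a comparison between the number of real components and the coinvariants of the monodromy modulo $2$. We also recall how to compute the singular fibres and the signature in the hyperelliptic case. Section \ref{sec:pencil} introduces the pencil $w^2=P'(v)(P(v)-u)/N$, where $P$ is a Chebyshev polynomial of degree $N$, together with its three real structures. In Section \ref{sec:double} we construct the base curve. It is the double of a sphere cut along arcs, each of which lies in the fixed locus of one of the three structures. In Section \ref{sec:main} we pull the pencil back to this curve and prove the theorems.

\subsection*{Notation and conventions}

Real curves and surfaces are smooth, projective and geometrically connected unless they occur as fibres. The letter $c$ denotes complex conjugation acting on their complex points. We write $b_i$ for Betti numbers with coefficients in $\F_2$, $b_*$ for their sum, and $\chi$ for the Euler characteristic. The invariants $c_1^2$, $c_2$ and $\sigma$ of a real surface $X$ are those of $X(\C)$, and the words ``minimal'' and ``of general type'' also refer to $X(\C)$. An \emph{oval} of a real curve is any connected component of its real locus. For standard facts on complex surfaces and fibrations we use \cite{BHPV}.

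\section{Real fibrations of compact type}\label{sec:fibrations}

We begin with a criterion for the total space of a family of curves to be maximal, and a way of counting its real components. We then specialize to hyperelliptic curves.

\subsection{A criterion for maximality}

Let $f:X\to B$ be a morphism from a real surface onto a real curve of genus $b$, with connected complex fibres of arithmetic genus $g$.

\begin{dfn}\label{dfn:split}
We say that $f$ is \emph{split of compact type} if it has a section and every singular fibre has the following properties: it lies over a point of $B(\R)$; it is reduced and nodal; its dual graph is a tree; and each of its irreducible components is stable under $c$.
\end{dfn}

Assume that this is the case. The components of the singular fibres are then smooth. Each node is the only common point of two of them, so it is a real point with two real branches. Let $\delta$ be the total number of nodes, so that
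\begin{equation}\label{euler}
c_2(X)=4(g-1)(b-1)+\delta.
\end{equation}
Let $B^\circ\subset B(\C)$ be the set of points with smooth fibre, let $F$ be one such fibre, and put
\[
r=\dim H_1(F,\F_2)_{\pi_1(B^\circ)},
\]
the dimension of the space of coinvariants of the monodromy.

\begin{prop}\label{criterion}
If $f$ is split of compact type, then $\chi(X(\R))=-\delta$ and
\[
b_0(X(\R))\leq(g-1)(b-1)+2b+r.
\]
If equality holds, then $X$ is maximal.
\begin{proof}
Over $B(\R)\cap B^\circ$, the map $X(\R)\to B(\R)$ is a fibre bundle whose fibres are unions of circles. The real locus of a singular fibre is obtained from a disjoint union of circles by identifying one pair of points for each node. Additivity of the Euler characteristic with compact supports gives $\chi(X(\R))=-\delta$. Since $X(\R)$ is a closed surface,
\begin{equation}\label{realbetti}
b_*(X(\R))=4b_0(X(\R))-\chi(X(\R))=4b_0(X(\R))+\delta.
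\end{equation}

Let $X^\circ=f^{-1}(B^\circ)$. This is a fibre bundle over $B^\circ$ with a section, so $H_1(X^\circ,\F_2)$ is generated by the images of $H_1(F,\F_2)_{\pi_1(B^\circ)}$ and $H_1(B^\circ,\F_2)$. It surjects onto $H_1(X(\C),\F_2)$, because the complement of $X^\circ$ is a divisor. As the section extends to $B$, the map $H_1(B^\circ,\F_2)\to H_1(X(\C),\F_2)$ factors through $H_1(B(\C),\F_2)$. Hence $b_1(X(\C))\leq2b+r$. By Poincar\'e duality and (\ref{euler}),
\begin{equation}\label{complexbetti}
b_*(X(\C))=c_2(X)+4b_1(X(\C))\leq4\big((g-1)(b-1)+2b+r\big)+\delta.
\end{equation}
The remaining assertions follow from (\ref{smith}), (\ref{realbetti}) and (\ref{complexbetti}).
\end{proof}
\end{prop}

\begin{lemma}\label{count}
Suppose that $f$ is split of compact type, and let $\Gamma$ be an oval of $B$. Suppose that $e_1,\dots,e_p:\Gamma\to X(\R)$ are continuous sections such that, for every $y\in\Gamma\cap B^\circ$, the fibre $X_y$ has $p$ ovals and each contains one of the points $e_i(y)$. Then at least $p$ components of $X(\R)$ lie over $\Gamma$.
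\begin{proof}
Give the label $i$ to every point of the oval through $e_i(y)$. This defines a locally constant function on the part of $X(\R)$ lying over $\Gamma\cap B^\circ$. It is enough to extend it to a locally constant function over all of $\Gamma$.

Let $y_0\in\Gamma$ have a singular fibre, and let $A\subset\Gamma$ be a small open interval around $y_0$. The part of $X(\R)$ over $A$ retracts by deformation onto $X_{y_0}(\R)$. Let $V$ be one of its components and let $Z=V\cap X_{y_0}(\R)$. Then $Z$ is a connected union of circles crossing at nodes, and the graph recording the crossings is a tree. For $y\in A\smallsetminus\{y_0\}$, the curve $V\cap X_y(\R)$ is obtained by smoothing every crossing of $Z$. Either way of smoothing a crossing between two distinct circles merges them into one. By induction on the number of crossings, $V\cap X_y(\R)$ is therefore a single oval. Thus $V$ contains $e_i(y)$ for exactly one index $i$. Since $e_i(A)$ is connected, this index is independent of $y$, and we give the label $i$ to all of $V$.
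\end{proof}
\end{lemma}

\subsection{Hyperelliptic fibrations}

The next lemma is a standard case of stable reduction. We include the proof because we need the exact number of nodes. Let $\C\{s\}$ be the ring of convergent power series.

\begin{lemma}\label{local}
Consider the family of curves of genus $g\geq2$ given by
\[
w^2=\varepsilon\prod_{i=1}^{2g+1}(v-a_i),\qquad \varepsilon\in\C\{s\}^\times,\quad a_i\in\C\{s\}.
\]
Group the indices according to the value of $a_i(0)$. Suppose that the groups with more than one element have odd cardinalities $2j_1+1,\dots,2j_h+1$, where $j_1+\dots+j_h<g$. Suppose also that, for some $\mu\geq1$, the difference $a_i-a_{i'}$ vanishes to order exactly $2\mu$ whenever $i\neq i'$ are in the same group. Then the special fibre of the minimal regular model is reduced and nodal. It consists of a smooth curve of genus $g-\sum j_\alpha$, and of smooth curves of genera $j_1,\dots,j_h$, each joined to the first by a chain of $\mu-1$ smooth rational curves (directly, if $\mu=1$). In particular it has $h\mu$ nodes. The Weierstrass sections of the $\alpha$-th group meet the curve of genus $j_\alpha$, and all the others meet the first curve.
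\begin{proof}
For each of the $h$ groups, choose an index $i$ in it, put $y=v-a_i$, and blow up the ideal $(y,s^{2\mu})$ on the projective $v$-line over $\C\{s\}$. This adds a line to the special fibre, with coordinate $z=y/s^{2\mu}$. It meets the original line at a point where the total space has equation $yy'=s^{2\mu}$, with $y'=1/z$. The sections $v=a_{i'}$ of the group become sections $z=z_{i'}$ with distinct values at $s=0$.

Now normalize in the function field of the family. If the group has $2j+1$ elements, the equation over the affine part of the new line is
\[
\big(w/s^{\mu(2j+1)}\big)^2=(\text{unit})\cdot\prod_{i'}(z-z_{i'}).
\]
So the normalization is smooth over $\C\{s\}$, except above the points where the lines meet. Near such a point, $v-a_{i'}=y(1-z_{i'}y')$ for every $i'$ in the group. As the group has odd cardinality, the cover is locally obtained by adjoining $\xi=\sqrt y$. Its normalization has equation $\xi\eta=s^\mu$, where $\eta^2=y'$. Thus the cover of the new line is branched at $2j+2$ points, the cover of the original line is branched at $2g+2-2\sum j_\alpha$ points, and the two meet in one point. Resolving $\xi\eta=s^\mu$ inserts a chain of $\mu-1$ curves of self-intersection $-2$. There are no other rational components, so the resulting regular model is minimal.
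\end{proof}
\end{lemma}

Suppose that $f:X\to B$ is split of compact type and relatively minimal, with hyperelliptic general fibre of genus $g\geq2$. Each node $x$ divides its fibre into two parts, whose arithmetic genera we denote by $j(x)$ and $g-j(x)$. Let $\lambda=\deg f_*\omega_{X/B}$. When all nodes are separating, the formula of Cornalba and Harris (\cite{CH}, Proposition 4.7) reads
\begin{equation}\label{CH}
(2g+1)\lambda=\sum_x j(x)\big(g-j(x)\big),
\end{equation}
where $x$ runs over the nodes of the fibres of the smooth surface $X$. Since $\chi(\OO_X)=\lambda+(g-1)(b-1)$ and $\sigma(X)=4\chi(\OO_X)-c_2(X)$, it follows from (\ref{euler}) that
\begin{equation}\label{sign}
\sigma(X)=4\lambda-\delta.
\end{equation}

\section{A Chebyshev pencil}\label{sec:pencil}

For the rest of the paper we fix an integer $n\geq2$, and put $N=2n$, $g=N-1$ and $\zeta=e^{2\pi i/N}$. We now describe a pencil of curves of genus $g$ in which the Weierstrass points collide only in groups of odd size.

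\subsection{The Weierstrass points}

Let $P\in\Z[v]$ be the monic polynomial of degree $N$ such that $P(y+y^{-1})=y^N+y^{-N}$. Put
\[
Q(v)=\frac{P'(v)}N=\prod_{j=1}^{N-1}(v-\gamma_j),\qquad\gamma_j=2\cos\frac{\pi j}N,
\]
and consider the curves
\begin{equation}\label{pencil}
C_u:\quad w^2=Q(v)\big(P(v)-u\big).
\end{equation}
The critical values of $P$ are $P(\gamma_j)=2(-1)^j$. For $u\neq\pm2$, the right-hand side of (\ref{pencil}) therefore has $2N-1$ distinct roots, and the smooth completion of $C_u$, which we denote by the same symbol, has genus $g$.

For $\tau\in\C^\times$ and $k\in\Z/N\Z$, let
\[
x_k(\tau)=\zeta^k\tau+\zeta^{-k}\tau^{-1}.
\]
Then
\begin{equation}\label{factor}
P(v)-(\tau^N+\tau^{-N})=\prod_{k\in\Z/N\Z}\big(v-x_k(\tau)\big).
\end{equation}
So when $u=\tau^N+\tau^{-N}$, the finite Weierstrass points of $C_u$ lie over the $N-1$ constants $\gamma_j$ and the $N$ numbers $x_k(\tau)$. These are all distinct unless $\tau^{2N}=1$.

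\begin{lemma}\label{collisions}
Suppose that $\tau_0^N=(-1)^\epsilon$, with $\epsilon\in\{0,1\}$. For each of the $n-1+\epsilon$ integers $j\in[1,N-1]$ congruent to $\epsilon$ modulo $2$, there are exactly two indices $k$ with $x_k(\tau_0)=\gamma_j$. The two derivatives $x_k'(\tau_0)$ are non-zero and opposite. There are no other coincidences among the $\gamma_j$ and the $x_k(\tau_0)$.
\begin{proof}
As $k$ varies, $y=\zeta^k\tau_0$ takes once each of the values $e^{\pi ij/N}$ with $-N<j\leq N$ and $j\equiv\epsilon\pmod2$. We have $x_k(\tau_0)=2\cos(\pi j/N)$ and $\tau_0x_k'(\tau_0)=y-y^{-1}=2i\sin(\pi j/N)$. The values $j=0$ and $j=N$ give the simple roots $\pm2$, and the other values come in pairs $\pm j$.
\end{proof}
\end{lemma}

\subsection{Three real structures}

The function $\tau^N+\tau^{-N}$ is real for each of the antiholomorphic involutions $\tau\mapsto1/\bar\tau$, $\tau\mapsto\bar\tau$ and $\tau\mapsto\zeta\bar\tau$. They act differently on the Weierstrass points.

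\begin{lemma}\label{forms}
Let $\tau\in\C^\times$ with $\tau^{2N}\neq1$, and let $u=\tau^N+\tau^{-N}$. In each of the following cases $u$ is real.
\begin{enumerate}[(a)]
\item If $|\tau|=1$, then $\overline{x_k(\tau)}=x_k(\tau)$, and $C_u$ has $N$ ovals.
\item If $\tau\in\R$, then $\overline{x_k(\tau)}=x_{-k}(\tau)$, and $C_u$ has $n+1$ ovals.
\item If $\tau\in e^{\pi i/N}\R$, then $\overline{x_k(\tau)}=x_{-k-1}(\tau)$, and $C_u$ has $n$ ovals.
\end{enumerate}
\begin{proof}
In the three cases $\bar\tau$ equals $\tau^{-1}$, $\tau$ and $\zeta^{-1}\tau$ respectively. This gives the formulas for $\overline{x_k(\tau)}$ and the reality of $u$. Since the $x_k(\tau)$ are distinct and $N$ is even, the number of real ones is $N$, $2$ and $0$ respectively. The right-hand side of (\ref{pencil}) thus has $2p-1$ real roots $a_1<\dots<a_{2p-1}$, with $p=N$, $n+1$ and $n$ respectively. It is monic of odd degree, so $C_u$ has one oval over each of the $p$ intervals
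\begin{equation}\label{intervals}
[a_1,a_2],\ [a_3,a_4],\ \dots,\ [a_{2p-1},+\infty],
\end{equation}
and no others.
\end{proof}
\end{lemma}

\section{The double of a slit sphere}\label{sec:double}

We next construct a real curve on which all three structures of Lemma \ref{forms} occur, each along its own ovals. Fix integers $m\geq1$ and $\ell\geq0$, and put $M=mN$. We work on a Riemann sphere with coordinate $t$, and set $\tau=t^m$.

\subsection{Construction of the base}

Consider the following pairwise disjoint closed arcs, which we call \emph{slits}.
\begin{enumerate}[(a)]
\item The $M$ arcs $\{e^{\pi i\theta/M}:2a\leq\theta\leq2a+1\}$, for $a=0,\dots,M-1$, together with any $\ell$ disjoint closed arcs of positive length contained in $\{e^{\pi i\theta/M}:1<\theta<2\}$.
\item The segment $[0,1/2]$.
\item The arc $\{\rho e^{\pi i/M}:2\leq\rho\leq\infty\}$.
\end{enumerate}
Let $S$ be the set consisting of $0$, $\infty$ and the $2M$-th roots of unity. Every point of $S$ is an endpoint of a slit. If $t\notin S$ lies on a slit of type (a), (b) or (c), then $\tau=t^m$ is in the case of Lemma \ref{forms} with the same letter.

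Let $\Omega$ be the complement of the slits. Cutting the sphere along them gives a compact bordered Riemann surface $\overline\Omega$ of genus $0$ with interior $\Omega$. It has one boundary circle for each slit, formed by the two banks of that slit. If a M\"obius coordinate $z$ identifies the slit with $[0,1]$, then $s=\sqrt z$ is a boundary chart at the endpoint $z=0$.

Let $B$ be the Schottky double of $\overline\Omega$, obtained by gluing $\overline\Omega$ to its complex conjugate along the boundary (see \cite{AG}). It is a compact Riemann surface with an antiholomorphic involution $c$ exchanging the two halves, and we regard it as a real curve. Its ovals correspond to the $M+\ell+2$ slits, and we give them the same types. Its genus is
\begin{equation}\label{genus}
b=M+\ell+1.
\end{equation}
In particular, it has $b-1$ ovals of type (a). The boundary charts show that $t$ extends meromorphically to a neighbourhood of $\overline\Omega$ in $B(\C)$. Each $t_0\in S$ has a single preimage $p_{t_0}$ in $\overline\Omega$. This is a real point of $B$, and $t$ has ramification index $2$ there.

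The function $t^M+t^{-M}$ takes values in $\R\cup\{\infty\}$ on every slit. By the Schwarz reflection principle, it extends from $\overline\Omega$ to a meromorphic function $\varphi$ on $B(\C)$ with $\varphi\circ c=\overline\varphi$. Thus $\varphi\in\R(B)$. By construction and symmetry,
\[
\varphi^{-1}(\{2,-2,\infty\})=\{p_{t_0}:t_0\in S\}.
\]
We write $B^\circ$ for the complement of this set in $B(\C)$.

\subsection{Monodromy}

The polynomial $P(v)-\varphi$ splits into linear factors on each half of $B$. On the whole curve the situation is different.

\begin{prop}\label{transitive}
The group $\pi_1(B^\circ)$ permutes the $N$ roots of $P(v)-\varphi$ transitively.
\begin{proof}
The roots form an unramified covering of $B^\circ$, and we must show that it is connected. By (\ref{factor}), its restriction to the connected set $\overline\Omega\cap B^\circ$ is the union of the graphs of the functions $x_k=x_k(t^m)$. Its restriction to $c(\overline\Omega)\cap B^\circ$ is the union of the graphs of the functions $x_k^*=\overline{x_k\circ c}$. By Lemma \ref{forms}, $x_k^*=x_{-k}$ on the oval of type (b), while $x_k^*=x_{-k-1}$ on the oval of type (c). Hence the graphs of $x_{-k}$, $x_k^*$ and $x_{-k-1}$ lie in the same component. This holds for every $k$, so there is only one component.
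\end{proof}
\end{prop}

\section{Maximal surfaces of positive signature}\label{sec:main}

We now pull the pencil back by $\varphi$ and apply the criterion of Section \ref{sec:fibrations}.

\begin{dfn}
We let $f:X=X_{N,m,\ell}\to B$ be the minimal regular model of the curve over $\R(B)$ defined by
\[
w^2=Q(v)\big(P(v)-\varphi\big).
\]
\end{dfn}

Thus $X$ is a real surface, and its complexification is the minimal regular model over $\C(B)$. The morphism $f$ is smooth over $B^\circ$, with fibre $C_{\varphi(y)}$ at $y$. The Weierstrass points over $v=\gamma_j$ and $v=\infty$ give sections of $f$ defined over $\R$.

\subsection{Singular fibres and Chern numbers}

\begin{prop}\label{fibres}
The fibration $f$ is split of compact type, and its singular fibres are the following.
\begin{enumerate}[(i)]
\item If $t_0^M=(-1)^\epsilon$ with $\epsilon\in\{0,1\}$, the fibre over $p_{t_0}$ consists of a curve of genus $n-\epsilon$ and $n-1+\epsilon$ disjoint curves of genus $1$, each meeting it once.
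\item The fibres over $p_0$ and $p_\infty$ each consist of a curve of genus $n$ and a curve of genus $n-1$, joined by a chain of $m-1$ rational curves.
\end{enumerate}
\begin{proof}
Let $s$ be a local coordinate on $B$ at the point in question. In case (i), the function $\tau-t_0^m$ vanishes to order $2$ in $s$. By Lemma \ref{collisions}, the roots which collide form $n-1+\epsilon$ groups of three, and all differences within a group vanish to order exactly $2$. Lemma \ref{local} applies with $\mu=1$.

At $p_0$, the function $\tau$ vanishes to order $2m$. The product $\prod_kx_k=P(0)-\varphi$ has a pole of order $2M$. Put $v'=1/v$ and $w'=s^Mv'^Nw$. Recalling that $\gamma_n=0$, we obtain
\[
w'^2=s^{2M}v'\prod_{j}(1-\gamma_jv')\prod_k(1-x_kv')
=\varepsilon\,v'\prod_{j\neq n}(v'-\gamma_j^{-1})\prod_k(v'-x_k^{-1}),
\]
where $\varepsilon$ is a unit. Since $x_k^{-1}=\zeta^k\tau/(1+\zeta^{2k}\tau^2)$, the roots $0$ and $x_k^{-1}$ form a group of cardinality $2n+1$, in which all differences vanish to order exactly $2m$. No other roots collide. Lemma \ref{local} applies with $\mu=m$ and gives (ii). The same computation works at $p_\infty$, because $x_k(\tau)=x_{-k}(\tau^{-1})$.

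It remains to see that $c$ preserves every component. A section meets each fibre at a smooth point, so a component met by a real section is preserved. In (i), the first curve is met by the section $v=\infty$, and each of the others is met by one of the sections $v=\gamma_j$. In (ii), the curve of genus $n$ is met by $v=\infty$, and the curve of genus $n-1$ is met by $v=\gamma_1$. So $c$ fixes both ends of the dual graph, which is a path, and hence fixes all its vertices.
\end{proof}
\end{prop}

\begin{prop}\label{chern}
The fibres of $f$ have $\delta=m(N^2-N+2)$ nodes in all, and
\begin{align*}
\sigma(X)&=m(N^2-3N-2),\\
c_2(X)&=m(5N^2-9N+2)+4\ell(N-2),\\
c_1^2(X)&=m(13N^2-27N-2)+8\ell(N-2).
\end{align*}
The surface $X$ is minimal and of general type. If $m=1$, its canonical class is ample.
\begin{proof}
Each value of $\epsilon$ in Proposition \ref{fibres} occurs for $M$ points. The fibres of type (i) therefore have $M(n-1)+Mn=mN(N-1)$ nodes, each separating genus $1$ from genus $N-2$. The fibres of type (ii) have $2m$ nodes, each separating genus $n$ from genus $n-1$. This gives $\delta$, and then (\ref{euler}) and (\ref{genus}) give $c_2$. By (\ref{CH}),
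\[
(2N-1)\lambda=mN(N-1)(N-2)+2mn(n-1)=\tfrac12\,mN(N-2)(2N-1).
\]
Hence $4\lambda=2mN(N-2)$, and (\ref{sign}) gives $\sigma$. Finally, $c_1^2=2c_2+3\sigma$.

As $b>0$, every rational curve on $X(\C)$ lies in a fibre. So the only rational curves are the $2(m-1)$ curves of self-intersection $-2$ in the fibres of type (ii). Thus $X$ is minimal and is neither rational nor ruled. Since $c_1^2>0$, it is of general type. When $m=1$ it contains no rational curves at all, so its canonical class is ample.
\end{proof}
\end{prop}

\subsection{Maximality}

\begin{thm}\label{thmmax}
For every even $N\geq4$ and all $m\geq1$ and $\ell\geq0$, the real surface $X=X_{N,m,\ell}$ is maximal and has positive signature. Its real locus has $N(mN+\ell+1)+1$ connected components and Euler characteristic $-m(N^2-N+2)$.
\begin{proof}
The signature is positive by Proposition \ref{chern}. We will estimate both sides of the inequality in Proposition \ref{criterion}.

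Let $\Gamma$ be an oval of $B$. The image of $\Gamma\cap B^\circ$ under $t$ is the corresponding slit with at most its endpoints removed, so it is connected. Along this arc, the roots $\gamma_j$ and $x_k(t^m)$ are continuous and pairwise distinct, and by Lemma \ref{forms} the set of indices $k$ for which $x_k(t^m)$ is real does not change. Hence the real roots keep their order. In the notation of (\ref{intervals}), each $a_i$ is thus given on all of $\Gamma\cap B^\circ$ by a single one of the functions $\gamma_j$ or $x_k(t^m)$. These functions are meromorphic near $\Gamma$. Since $f$ is projective, the section $(v,w)=(a_{2i-1},0)$ extends holomorphically across the singular fibres, and restricts to a continuous section $e_i:\Gamma\to X(\R)$. By (\ref{intervals}), the $e_i$ satisfy the hypothesis of Lemma \ref{count}, with $p=N$, $n+1$ or $n$ according to the type of $\Gamma$. Summing over the ovals of $B$, we get
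\begin{equation}\label{lower}
b_0(X(\R))\geq N(b-1)+(n+1)+n=Nb+1.
\end{equation}

Next, let $F$ be a smooth fibre. The group $H_1(F,\F_2)$ is canonically the $2$-torsion of the Jacobian of $F$. It is generated by the classes $[x]$ of the divisors $x-\infty$, where $x$ runs over the finite Weierstrass points, and the sum of these classes is zero (\cite{mumford}, Chapter IIIa, \S2). The monodromy fixes $\infty$ and permutes the generators as it permutes the points. By Proposition \ref{transitive}, the $N$ generators attached to the roots of $P(v)-\varphi$ have the same image $e$ in the coinvariants. The coinvariants are therefore generated by the $N$ elements $e,[\gamma_1],\dots,[\gamma_{N-1}]$, which satisfy the non-trivial relation
\[
Ne+[\gamma_1]+\dots+[\gamma_{N-1}]=0.
\]
It follows that $r\leq N-1$, and so
\begin{equation}\label{upper}
(g-1)(b-1)+2b+r\leq(N-2)(b-1)+2b+N-1=Nb+1.
\end{equation}

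By (\ref{lower}) and (\ref{upper}), equality holds in Proposition \ref{criterion}. Hence $X$ is maximal, $b_0(X(\R))=Nb+1$ and $\chi(X(\R))=-\delta$.
\end{proof}
\end{thm}

\begin{rem}
The balance described in the introduction can be read off from this proof. Compared with two maximal curves of genus $g$, the fibres over the ovals of types (b) and (c) lack $(n-1)+n=N-1$ ovals in total. The permutations $k\mapsto-k$ and $k\mapsto-k-1$ attached to these ovals lower $r$ from $2g=2N-2$ to $N-1$, that is, by the same amount.
\end{rem}

\begin{rem}
Rokhlin's congruence (see \cite{DK}) requires that $\chi(X(\R))\equiv\sigma(X)\pmod{16}$ for every maximal surface. It has not been used above, and so it provides a check on the computations. Indeed, $\sigma(X)-\chi(X(\R))=8mn(n-1)$. For $X_{4,1,0}$, which is fibred in curves of genus $3$ over a curve of genus $5$, we have $\sigma=2$ and $\chi(X(\R))=-14$, and both sides of (\ref{smith}) equal $98$.
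\end{rem}

\begin{thm}\label{thmgeo}
The following statements hold.
\begin{enumerate}[(i)]
\item Every positive even integer is the signature of a maximal real surface which is minimal and of general type.
\item For every rational number $\kappa$ with $2<\kappa<13/5$, there are maximal real surfaces, minimal and of general type, with $c_1^2=\kappa c_2$ and with $c_2$ arbitrarily large.
\item Every point of $[2,13/5]$ is a limit of ratios $c_1^2/c_2$ of maximal real surfaces with positive signature and ample canonical class.
\end{enumerate}
\begin{proof}
For (i), note that $\sigma(X_{4,m,0})=2m$. In general, Proposition \ref{chern} gives
\begin{equation}\label{slope}
\frac{c_1^2}{c_2}(X_{N,m,\ell})=2+\frac{3(N^2-3N-2)}{5N^2-9N+2+4(N-2)\ell/m}.
\end{equation}
Let $\kappa_N$ be the value for $\ell=0$. As $\ell/m$ runs over the non-negative rational numbers, (\ref{slope}) takes every rational value in $(2,\kappa_N]$. Moreover, $\kappa_N$ tends to $13/5$ as $N\to\infty$. Multiplying $m$ and $\ell$ by a common factor multiplies both Chern numbers by that factor, and (ii) follows.

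For (iii), take $m=1$ and $\ell=\lfloor\alpha N\rfloor$, with $\alpha\geq0$ fixed. The canonical class is then ample, and (\ref{slope}) tends to $2+3/(5+4\alpha)$ as $N\to\infty$. These limits fill the interval $(2,13/5]$, whose closure is $[2,13/5]$.
\end{proof}
\end{thm}

\begin{rem}
Blowing up a real point adds $1$ to both sides of (\ref{smith}) and lowers the signature by $1$. If minimality is not required, every integer is therefore the signature of a maximal real surface of general type. On the other hand, our method cannot produce simply connected surfaces, since the three real structures occupy different ovals of the base, which must then have positive genus. It also says nothing about ratios $c_1^2/c_2$ in the interval $[13/5,3]$.
\end{rem}

\begin{thebibliography}{BHPV04}

\bibitem[AG71]{AG} N.~L. Alling and N.~Greenleaf, \emph{Foundations of the theory of Klein surfaces}, Lecture Notes in Math. 219, Springer, 1971.

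\bibitem[BHPV04]{BHPV} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, \emph{Compact complex surfaces}, second edition, Springer, 2004.

\bibitem[BS22]{BS} E.~Brugall\'e and F.~Schaffhauser, Maximality of moduli spaces of vector bundles on curves, \emph{\'Epijournal G\'eom. Alg\'ebrique} 6 (2022).

\bibitem[Che87]{chen} Z.~Chen, On the geography of surfaces: simply connected minimal surfaces with positive index, \emph{Math. Ann.} 277 (1987), 141--164.

\bibitem[Chm92]{chmutov} S.~V. Chmutov, Examples of projective surfaces with many singularities, \emph{J. Algebraic Geom.} 1 (1992), 191--196.

\bibitem[CH88]{CH} M.~Cornalba and J.~Harris, Divisor classes associated to families of stable varieties, with applications to the moduli space of curves, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 21 (1988), 455--475.

\bibitem[DK00]{DK} A.~Degtyarev and V.~Kharlamov, Topological properties of real algebraic varieties: du c\^ot\'e de chez Rokhlin, \emph{Russian Math. Surveys} 55 (2000), 735--814.

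\bibitem[Fu23]{fu} L.~Fu, Maximal real varieties from moduli constructions, arXiv:2303.03368.

\bibitem[Hir83]{hirzebruch} F.~Hirzebruch, Arrangements of lines and algebraic surfaces, in \emph{Arithmetic and geometry, Vol. II}, Progr. Math. 36, Birkh\"auser, 1983, 113--140.

\bibitem[KK02]{KK} V.~Kharlamov and Vik.~S. Kulikov, On real structures of rigid surfaces, \emph{Izv. Math.} 66 (2002), no.~1; arXiv:math/0101098.

\bibitem[KR26]{KR} V.~Kharlamov and R.~R\u{a}sdeaconu, Lower bounds for the Smith--Thom deficiency of Hilbert squares, arXiv:2608.12644.

\bibitem[Kod67]{kodaira} K.~Kodaira, A certain type of irregular algebraic surfaces, \emph{J. Analyse Math.} 19 (1967), 207--215.

\bibitem[Mum84]{mumford} D.~Mumford, \emph{Tata lectures on theta II}, Progr. Math. 43, Birkh\"auser, 1984.

\bibitem[Per81]{persson} U.~Persson, Chern invariants of surfaces of general type, \emph{Compositio Math.} 43 (1981), 3--58.

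\bibitem[Som84]{sommese} A.~J. Sommese, On the density of ratios of Chern numbers of algebraic surfaces, \emph{Math. Ann.} 268 (1984), 207--221.

\bibitem[Vir79]{viro} O.~Ya. Viro, Construction of multicomponent real algebraic surfaces, \emph{Soviet Math. Dokl.} 20 (1979), 991--995.

\bibitem[Xia86]{xiao} G.~Xiao, An example of hyperelliptic surfaces with positive index, \emph{Northeast. Math. J.} 2 (1986), 255--257.

\end{thebibliography}

\end{document}
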